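\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\title[The weak Beauville--Bogomolov decomposition via invariant theory]{The weak Beauville--Bogomolov decomposition in characteristic $p>0$ via invariant theory}
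\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Patakfalvi and Zdanowicz proved that a globally $F$-split, strongly $F$-regular projective pair with $K_X+\Delta\equiv0$ becomes, after a quasi-\'etale cover and an infinitesimal torsor, the product of an abelian variety and a pair of augmented irregularity zero. We give a short proof of this theorem. We encode a polarized pair and its Frobenius splitting in one matrix, and show by the Hilbert--Mumford criterion that this matrix is stable. This replaces the semi-positivity theorems and the numerically flat bundles of the earlier proofs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Historical motivation}

A complex projective manifold with trivial canonical class has a finite \'etale cover $B\times V$, where $B$ is an abelian variety and no \'etale cover of $V$ has a non-trivial Albanese variety. This weak form of the Beauville--Bogomolov decomposition goes back to Calabi, and was extended to singular varieties by Kawamata \cite{Kaw85}. The dimension of $B$ is the \emph{augmented irregularity}
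\[
\wh q(X):=\sup\{\dim\Alb_{X'}\mid X'\to X\text{ is a finite quasi-\'etale cover}\}.
\]
Patakfalvi and Zdanowicz \cite{PZ} found the analogue in positive characteristic. One has to assume a Frobenius splitting, and to allow both an inseparable cover and singularities on $V$. The purpose of this article is to give a simpler proof of their theorem in its full generality.

\subsection{The smooth case}

\emph{Let $k$ be a perfect field of characteristic $p>0$.} A projective variety $X$ is \emph{weakly ordinary} if Frobenius acts bijectively on $H^{\dim X}(X,\cO_X)$. As in \cite{PZ}, the cover $W\to X$ in the next two theorems may include a finite extension of $k$. The factors, the group and the product are then taken over that extension.

\begin{theorem}[{\scshape Smooth case}, {\cite[Thm 1.1]{PZ}}]\label{thm:smooth}
Let $X$ be a smooth projective weakly ordinary variety over $k$ with $K_X\sim0$. Then the conclusions of Theorem~\ref{thm:main} hold with $\Delta=0$. Moreover, $W\to X$ is \'etale, and $V$ is Gorenstein and weakly ordinary with $K_V\sim0$.
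\end{theorem}

\subsection{The case of singular pairs}

\begin{theorem}[{\scshape Weak Beauville--Bogomolov decomposition}, {\cite[Thms 1.13 and 11.6]{PZ}}]\label{thm:main}
Let $(X,\Delta)$ be a globally $F$-split, strongly $F$-regular projective pair over $k$ with $K_X+\Delta\equiv0$. Then $\wh q(X)\le\dim X$, and there are finite covers $Y\to W\to X$ of normal varieties such that:
\begin{enumerate}
\item $W\to X$ is quasi-\'etale, and $Y\to W$ is a torsor under $G^0=\prod_{i=1}^{\wh q(X)}\mu_{p^{j_i}}$ for some $j_i\ge0$;
\item $(Y,\Delta_Y)\cong B\times(V,\Delta_V)$, where $\Delta_Y$ is the pullback of $\Delta$ and $B$ is an abelian variety of dimension $\wh q(X)$;
\item $(V,\Delta_V)$ is a globally $F$-split, strongly $F$-regular projective pair with $K_V+\Delta_V\equiv0$ and $\wh q(V)=0$;
\item $G^0$ acts diagonally on $B\times V$, freely on $B$ and faithfully on $V$.
\end{enumerate}
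\end{theorem}

The factor $B$ is obtained as a group of automorphisms, by means of the following statement.

\begin{theorem}[{\scshape Homogeneity of the Albanese morphism}]\label{thm:homog}
Let $(X,\Delta)$ be as in Theorem~\ref{thm:main}, with $k$ algebraically closed. Let $f\colon X\to A$ be the Albanese morphism, and let $B$ be the reduced identity component of $\Aut(X,\Delta)$. Then $B$ is an abelian variety, there is an isogeny $\beta\colon B\to A$ with $f(bx)=\beta(b)+f(x)$, and $f_*\cO_X=\cO_A$.
\end{theorem}

\begin{remark}[{\scshape Earlier proofs}]
The proof in \cite{PZ} starts from Ejiri's relative splitting of $f$ \cite{Eji19}. It shows that the general fiber is strongly $F$-regular, and uses semi-positivity to obtain flatness of $f$ and numerical flatness of direct images over curves. It concludes by reduction to finite fields, a logarithmic Isom scheme, a ruledness argument for automorphisms, and Nori's theorem on torsors. Ejiri \cite{Eji23} instead uses the structure of numerically flat bundles on abelian varieties. Y.~Zhang \cite{Zha26} uses the S-fundamental group scheme, and also obtains homogeneity of $f$.

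The closest work is that of Fan and L.~Zhang \cite{FZ26}. They consider the constant family $X\times\wh A\to\wh A$, polarized by an ample line bundle twisted by the Poincar\'e bundle. \emph{We use the same family, and this idea is theirs.} They apply Ejiri's numerical flatness theorem \cite[Thm 4.2]{Eji23} to it and use the classification of homogeneous bundles. Further positivity arguments then handle the boundary and the finiteness of the trivializing cover. Here all of these steps are replaced by one inequality between weights (Proposition~\ref{prop:stable}).

The four papers \cite{PZ,Eji23,Zha26,FZ26} also contain results for $-(K_X+\Delta)$ nef or semi-ample, in \cite{FZ26} without any global splitting. We do not reprove those results.
\end{remark}

\begin{remark}[{\scshape Sources of other ideas}]
The formulation of Theorem~\ref{thm:homog}, and its deduction from an abelian variety action, follow the characteristic zero case \cite{Kaw85,Xu20}; see also \cite{Bri10}. Deducing isotriviality over a complete base from an affine parameter space is familiar from Raynaud's argument for ordinary abelian varieties (see \cite{Oor01}), and from endomorphisms of projective space \cite{PST09}. Lemma~\ref{lem:key} is a graded form of the fact that test ideals of $F$-pure rings are radical \cite{FW89}. Lemma~\ref{lem:torsor} is an explicit version of ideas in \cite{Eji19} and \cite[Thm 6.3]{PZ}, and is related to the lifting of splittings in \cite{ST14,CR22}. What we believe to be new is the stability statement and its use.
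\end{remark}

\subsection{Outline of the proof}

The pair has a distinguished splitting $\phi$ of some Frobenius power $q=p^e$, and $\phi$ determines $\Delta$. To a very ample line bundle $M$ we attach the linear endomorphism
\[
T_M\colon h\longmapsto\phi(h|_X)^q\qquad\text{of}\qquad\Sym^qH^0(X,M).
\]
For suitable $M$ and large $q$, the conjugacy class of $T_M$ under $\SL(H^0(X,M))$ determines $(X,\Delta,M)$. Strong $F$-regularity makes $T_M$ a stable point.

Stability has two consequences. The stabilizer is finite, so $(X,\Delta,M)$ has finitely many automorphisms. The orbit is closed, so it is determined by the values of the invariant polynomials. As $M$ moves in a component of $\Pic(X)$, these values are regular functions on a projective variety, hence constant. So all such $M$ differ by automorphisms of $(X,\Delta)$, which gives Theorem~\ref{thm:homog}. The isogeny $\beta$ then splits off $B$, and an explicit formula lifts $\phi$ to the product.

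\section{General preliminaries}

\subsection{Base field and notation}

\emph{Except in Step 5 of Section~\ref{ss:proof} and in the proof of Theorem~\ref{thm:smooth}, the field $k$ is algebraically closed.} Varieties are integral. A \emph{pair} is a normal variety with an effective $\mathbb Q$-divisor. A \emph{quasi-\'etale cover} is a finite surjection of normal varieties that is \'etale in codimension one.

\subsection{$F$-singularities}

Let $q=p^e$ with $e\ge1$. A \emph{map of level $q$} on a variety $X$ is an additive endomorphism $\phi$ of $\cO_X$ with $\phi(a^qb)=a\phi(b)$. It is a \emph{splitting} if $\phi(1)=1$. Such a map extends to the function field $K(X)$. For every line bundle $M$ it induces $\phi\colon M^q\to M$, by $am^q\mapsto\phi(a)m$.

If $X$ is normal, duality identifies maps of level $q$ with sections of $\cO_X((1-q)K_X)$. Multiplying the section by $a$ replaces $\phi$ by $\phi(a\,\cdot)$. Thus a non-zero $\phi$ has an effective divisor $D_\phi\sim(1-q)K_X$, which is the largest divisor $D$ with $\phi(\cO_X(D))\subseteq\cO_X$. Setting $\Delta_\phi:=D_\phi/(q-1)$, one has $\Delta_{\phi^n}=\Delta_\phi$. See \cite[\S4]{BS13} for these facts.

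A pair $(X,\Delta)$ is \emph{globally $F$-split} if there is a splitting $\phi$ with $\Delta_\phi\ge\Delta$. It is \emph{strongly $F$-regular} if for every affine open $U$ and every $0\ne c\in\cO(U)$ there is a map $\psi$ on $U$ with $\Delta_\psi\ge\Delta|_U$ and $\psi(c)=1$. The level of $\psi$ can then be taken to be $p^e$ for any sufficiently divisible $e$ \cite[\S3]{SS10}.

\begin{definition}
A \emph{good splitting} of $(X,\Delta)$ is a splitting $\phi$ with $\Delta_\phi=\Delta$ such that, for every affine open $U$ and every $0\ne c\in\cO(U)$, we have $1\in\phi^n(c\,\cO(U))$ for some $n$.
\end{definition}

The ideal sheaves $\phi^n(c\,\cO_U)$ increase with $n$, because $\phi^{n+1}((ca)^q)=\phi^n(ca)$. So the last condition may be tested on one affine cover, and powers of a good splitting are good.

\begin{lemma}\label{lem:good}
A projective pair $(X,\Delta)$ has a good splitting if and only if it is globally $F$-split and strongly $F$-regular with $K_X+\Delta\equiv0$. If $\phi$ is a good splitting of level $q$, then $(q-1)(K_X+\Delta)\sim0$, and an automorphism of $X$ preserves $\Delta$ if and only if it commutes with $\phi$.
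\end{lemma}

\begin{proof}
If $\phi$ is good, then $(q-1)\Delta=D_\phi\sim(1-q)K_X$, and the maps $\phi^n(a\,\cdot)$ show strong $F$-regularity.

Conversely, assume the three conditions and take a splitting $\phi$ with $\Delta_\phi\ge\Delta$. The effective divisor $\Delta_\phi-\Delta$ is numerically trivial, hence zero. Given $U$ and $c$, choose $\psi$ of level $q^n$ with $\Delta_\psi\ge\Delta|_U$ and $\psi(c)=1$. Then $D_\psi\ge D_{\phi^n}|_U$, so $\psi=\phi^n(a\,\cdot)$ with $a\in\cO(U)$. Hence $\phi$ is good.

Finally, $D_\phi$ determines $\phi$ up to a scalar, and $\phi(1)=1$ fixes the scalar.
\end{proof}

\subsection{Albanese morphism and automorphisms}\label{ss:alb}

Let $X$ be a normal projective variety with Albanese morphism $f\colon X\to A$. Then $\wh A:=\Pic^0(X)_{\rm red}$ is an abelian variety, and $f^*\colon\Pic^0(A)\to\wh A$ is an isomorphism \cite[Ch.~5]{Bad01}. Taking graphs represents $\Aut(X)$ by an open subscheme of the Hilbert scheme of $X\times X$ \cite[Thm I.1.10]{Kol96}. We write $\Aut(X,\Delta)$ for the closed subgroup preserving $\Delta$, with its reduced structure.

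\subsection{Invariant theory}

We use two classical results, both valid in every characteristic.

\begin{theorem}\label{thm:git}
Let $\SL_r$ act linearly on a finite dimensional $k$-vector space.
\begin{enumerate}
\item \textup{(Hilbert--Mumford, \cite[Thm 2.1]{MFK94}.)} Let $T$ be a vector such that $\lim_{z\to0}\gamma(z)T$ exists for no non-trivial one-parameter subgroup $\gamma$. Then the orbit of $T$ is closed and its stabilizer is finite.
\item \textup{(Nagata, Haboush, \cite{Hab75}, \cite[Lem 3.3]{New78}.)} Any two distinct closed orbits are separated by an invariant polynomial.
\end{enumerate}
\end{theorem}

\section{Stability of the Frobenius splitting}\label{sec:stability}

\emph{In this section and the next, $(X,\Delta)$ is a projective pair with a good splitting $\phi$ of level $q$.} We begin with the lemma through which strong $F$-regularity enters.

\begin{lemma}\label{lem:key}
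Let $M$ be an ample line bundle and let $0\ne s\in H^0(M^d)$. The subspaces $\phi^n\big(s\cdot H^0(M^{q^n-d})\big)$ of $H^0(M)$ increase with $n$, and their union is $H^0(M)$.
\end{lemma}

\begin{proof}
They increase because $\phi((sh)^q)=sh$. Let $0\ne t\in H^0(M)$. The open set $U=\{t\ne0\}$ is affine, so there is $a\in\cO(U)$ with $\phi^n(as/t^d)=1$ for all large $n$. For large $n$, the section $h=a\,t^{q^n-d}$ extends to $X$, and
\[
\phi^n(sh)=\phi^n\big(t^{q^n}\cdot as/t^d\big)=t.\qedhere
\]
\end{proof}

\begin{setting}\label{set}
Let $H$ be a very ample line bundle on $X$, and let $\mathcal P$ be a Poincar\'e bundle on $X\times\wh A$. Set $\cL:=(\mathrm{pr}_X^*H\otimes\mathcal P)^N$, and let $E_m$ be the direct image of $\cL^m$ on $\wh A$. By relative ampleness, we can fix $N>\dim X$ so that for all $m\ge1$:
\begin{itemize}
\item $E_m$ is a vector bundle whose formation commutes with base change, and
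\item $\Sym^mE_1\to E_m$ is surjective.
\end{itemize}
For $\alpha\in\wh A(k)$, let $L_\alpha$ be the restriction of $\cL$ to $X\times\{\alpha\}$. These very ample line bundles are exactly the twists of $L:=L_0=H^N$ by elements of $\wh A(k)$, since this group is divisible. Put $R_\alpha:=H^0(L_\alpha)$ and $r:=\dim R_\alpha$. For $h\in\Sym^mR_\alpha$, write $\ol h$ for its image in $H^0(L_\alpha^m)$. Fix $d\ge1$ such that $X\subseteq\mathbb P(R_0)$ is cut out by forms of degree $d$.
\end{setting}

The splitting varies algebraically with $\alpha$ in the following sense. The operator $a\mapsto\phi^n(a)^{q^n}$ on $\cO_X$ is $k$-linear and commutes with multiplication by $q^n$-th powers. It therefore extends $\cO_{\wh A}$-linearly to $\cO_{X\times\wh A}$, with the same property. The transition functions of $\cL^{q^n}$ are $q^n$-th powers, so the operator acts on $\cL^{q^n}$. We obtain an endomorphism of vector bundles
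\begin{equation}\label{eq:Pi}
\Pi_n\colon E_{q^n}\to E_{q^n},\qquad\text{given on each fiber by}\quad h\mapsto\phi^n(h)^{q^n}.
\end{equation}

\begin{lemma}\label{lem:uniform}
After replacing $\phi$ by a power, we have $q\ge d$ and
\begin{equation}\label{eq:onto}
\phi\big(s\cdot H^0(L_\alpha^{q-d})\big)=R_\alpha\qquad\text{for all $\alpha$ and all }0\ne s\in H^0(L_\alpha^d).
\end{equation}
\end{lemma}

\begin{proof}
The pairs $(\alpha,s)$ are the closed points of the total space of $E_d$ minus its zero section. Condition \eqref{eq:onto} for $\phi^n$ at $(\alpha,s)$ says that the linear map $h\mapsto\Pi_n(sh)$ has the largest possible rank, namely $r$. This is an open condition. By Lemma~\ref{lem:key}, the resulting open sets increase with $n$ and cover the space. As the space is Noetherian, one of them is everything.
\end{proof}

\begin{construction}
From now on assume \eqref{eq:onto}. Define
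\[
T_\alpha\in\End_k(\Sym^qR_\alpha),\qquad T_\alpha(h):=\phi(\ol h)^q.
\]
Here $\phi(\ol h)\in R_\alpha$ is a linear form, and its $q$-th power is taken in the polynomial ring $\Sym R_\alpha$. The group $\GL(R_\alpha)$ acts on $\End_k(\Sym^qR_\alpha)$ by conjugation. Scalars act trivially, so $\GL(R_\alpha)$ and $\SL(R_\alpha)$ have the same orbits and invariants.
\end{construction}

\begin{proposition}\label{prop:stable}
The $\SL(R_\alpha)$-orbit of $T_\alpha$ is closed, and its stabilizer is finite.
\end{proposition}

\begin{proof}
Let $\gamma$ be a non-trivial one-parameter subgroup of $\SL(R_\alpha)$. Choose an eigenbasis $x_1,\dots,x_r$ with weights $w_1\le\dots\le w_r$; then $w_1<w_r$. Apply \eqref{eq:onto} to $s=\ol{x_r^d}$. As monomials span $H^0(L_\alpha^{q-d})$, there is a monomial $h$ of degree $q$, divisible by $x_r^d$, such that $x_1$ occurs in $\phi(\ol h)$. Then $x_1^q$ occurs in $T_\alpha(h)$. Conjugation by $\gamma(z)$ multiplies this non-zero matrix entry by $z^{qw_1-w(h)}$, where the weight $w(h)$ of $h$ satisfies
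\[
w(h)\ \ge\ dw_r+(q-d)w_1\ >\ qw_1.
\]
So there is no limit as $z\to0$, and Theorem~\ref{thm:git}(1) applies.
\end{proof}

\begin{proposition}\label{prop:conj}
For every $\alpha$ there is a linear isomorphism $u\colon R_0\to R_\alpha$ carrying $T_0$ to $T_\alpha$.
\end{proposition}

\begin{proof}
A local frame $x_1,\dots,x_r$ of $E_1$ identifies each $T_\alpha$ with an element of $\End_k(\Sym^qk^r)$. This element depends regularly on $\alpha$. Indeed, the sections $\ol{x_j^q}$ of $E_q$ are linearly independent in every fiber, since $X$ is reduced. The non-zero entries of $T_\alpha$ are the coefficients, with respect to these sections, of the images under $\Pi_1$ of the monomials of degree $q$.

If $\sigma$ is an invariant polynomial on $\End_k(\Sym^qk^r)$, then $\sigma(T_\alpha)$ does not depend on the frame. It is thus a regular function on the projective variety $\wh A$, hence constant. The orbits of the $T_\alpha$ are closed by Proposition~\ref{prop:stable}, so they coincide by Theorem~\ref{thm:git}(2).
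\end{proof}

\section{Automorphisms and the Albanese morphism}

We keep the notation of Section~\ref{sec:stability}, and translate its two propositions into geometry.

\begin{proposition}\label{prop:aut}
\leavevmode
\begin{enumerate}
\item Only finitely many $g\in\Aut(X,\Delta)$ satisfy $g^*L\cong L$.
\item For every $\alpha$ there is $g\in\Aut(X,\Delta)$ with $g^*L\cong L_\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Such a $g$ is induced by an element of $\SL(R_0)$, which determines it. By Lemma~\ref{lem:good}, $g$ commutes with $\phi$, so this element lies in the finite stabilizer of $T_0$.

(2) Take $u$ as in Proposition~\ref{prop:conj}, and extend it to the polynomial rings. Extracting $q$-th roots in $uT_0=T_\alpha u$ gives
\begin{equation}\label{eq:comm}
\phi\big(\ol{uh}\big)=u\,\phi\big(\ol h\big)\qquad\text{for all }h\in\Sym^qR_0.
\end{equation}
Suppose that $h_0\in\Sym^dR_0$ vanishes on $X$. Applying \eqref{eq:comm} to the multiples of $h_0$ gives $\phi\big(\ol{uh_0}\cdot H^0(L_\alpha^{q-d})\big)=0$. By \eqref{eq:onto}, this forces $\ol{uh_0}=0$. By the choice of $d$, the isomorphism $\mathbb P(R_\alpha)\to\mathbb P(R_0)$ therefore restricts to a closed immersion $g\colon X\to X$. This is an automorphism, with $g^*L\cong L_\alpha$ and $u=g^*$.

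It remains to show that $g$ commutes with $\phi$. As $H$ is very ample, $K(X)$ has a separating transcendence basis $y_i=s_i/s_0$, $1\le i\le\dim X$, with $s_i\in H^0(H)$. The monomials $y^I$ with all exponents less than $q$ form a basis of $K(X)$ over $K(X)^q$. Since $N>\dim X$, each $(s_0^N)^qy^I$ lies in $H^0(L^q)$. So \eqref{eq:comm} gives $\phi(g^*y^I)=g^*\phi(y^I)$. Hence $\phi g^*=g^*\phi$ on $K(X)$, and $g$ preserves $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homog}]
By Lemma~\ref{lem:good} there is a good splitting, so the above results apply. The morphism $(b,x)\mapsto f(bx)-f(x)$ contracts $\{1\}\times X$. By the rigidity lemma \cite[\S4]{Mum70}, it equals $\beta(b)$ for a morphism $\beta\colon B\to A$, which is clearly a homomorphism. In particular, $B$ acts trivially on $\wh A=f^*\Pic^0(A)$.

\emph{The group $B$ is an abelian variety of dimension $\dim A$.} Set $\lambda(g):=g^*L\otimes L^{-1}$. The automorphisms $g\in\Aut(X,\Delta)$ with $\lambda(g)\in\wh A$ form a union $\Gamma$ of cosets of $B$. Their graphs all have Hilbert polynomial $\chi(L^{2m})$ with respect to $L\boxtimes L$, so the union is finite. By Proposition~\ref{prop:aut}(2), $\lambda\colon\Gamma\to\wh A$ is surjective, whence $\dim B\ge\dim\wh A$. Since $B$ acts trivially on $\wh A$, the restriction $\lambda\colon B\to\wh A$ is a homomorphism. Its kernel is finite by Proposition~\ref{prop:aut}(1). So it is finite and surjective, which proves the claim.

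\emph{The map $\beta$ is an isogeny.} Let $B'$ be the reduced identity component of $\ker\beta$, and let $o\colon B'\to X$ be any orbit map. Then $f\circ o$ is constant, so $o^*\lambda(b)$ is trivial for all $b\in B'$. This says that $o^*L$ is translation invariant, hence numerically trivial \cite[\S8]{Mum70}. As $L$ is ample, $o$ is constant. Thus $B'$ acts trivially on $X$, and $B'=0$.

\emph{We have $f_*\cO_X=\cO_A$.} Let $X\to A'\to A$ be the Stein factorization. By flat base change, the action of $B$ descends to $A'$. Every orbit is closed and maps onto $A$, so it is all of $A'$. Hence $A'$ is a quotient of $B$, and so an abelian variety. The universal property of $f$ gives a section of the finite morphism $A'\to A$, which is therefore an isomorphism.
\end{proof}

\section{The weak Beauville--Bogomolov decomposition}

\subsection{Lifting good splittings}

In the next two lemmas, $(W,\Delta_W)$ is a projective pair with a good splitting $\phi$ of level $q$.

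\begin{lemma}\label{lem:etale}
If $\pi\colon W'\to W$ is a quasi-\'etale cover, then $(W',\pi^*\Delta_W)$ has a good splitting.
\end{lemma}

\begin{proof}
Over the \'etale locus we have $\pi^*F_*\cO_W=F_*\cO_{W'}$. There $\phi$ pulls back to a splitting $\phi'$ that extends $\phi$ and has divisor $\pi^*D_\phi$. By normality, $\phi'$ extends to $W'$. If $U\subseteq W$ is affine, every non-zero $c'\in\cO(\pi^{-1}U)$ divides a non-zero $c\in\cO(U)$. So for some $n$ we have $1\in\phi^n(c\,\cO(U))\subseteq\phi'^{\,n}(c'\cO(\pi^{-1}U))$.
\end{proof}

\begin{lemma}\label{lem:torsor}
Let $\pi\colon Y\to W$ be a torsor under $G^0=\prod\mu_{p^{j_i}}$, and assume that $H^0(Y,\cO_Y)=k$. Then $Y$ is a normal variety, $K_Y\sim\pi^*K_W$, and $(Y,\pi^*\Delta_W)$ has a good splitting. Moreover, a power of the absolute Frobenius of $W$ factors as $\pi\circ\kappa$, with $\kappa\colon W\to Y$ finite and surjective.
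\end{lemma}

\begin{proof}
Identify the topological spaces of $Y$ and $W$. The algebra $\cO_Y$ is graded by the characters $\chi$ of $G^0$. Its degree zero part is $\cO_W$, and its degree $\chi$ part is a line bundle, locally generated by a unit $y_\chi$. Let $\tr\colon\cO_Y\to\cO_W$ be the projection to degree zero. Replace $\phi$ by a power so that $q$ kills $G^0$. Then $y^q\in\cO_W$ for all $y\in\cO_Y$. Define
\[
\theta\colon\cO_W\to\cO_Y,\qquad\theta(a):=\sum_\chi\phi\big(a\,y_\chi^{-q}\big)\,y_\chi.
\]
This is independent of the generators $y_\chi$, and it satisfies
\[
\tr\circ\,\theta=\phi,\qquad\theta(y^qa)=y\,\theta(a),\qquad\theta(1)=1.
\]
The first identity is clear. The second is clear for $y\in\cO_W$. It holds for a homogeneous unit $y$ because the $y_\chi/y$ form another system of generators, and then in general by additivity. The third holds because $\theta(1)\in H^0(Y,\cO_Y)=k$ equals its degree zero part $\phi(1)$.

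Consequently $y\mapsto y^q$ embeds $\cO_Y$ into $\cO_W$, with the $\cO_Y$-linear retraction $\theta$. This embedding defines $\kappa$. A direct summand of a normal domain is a normal domain, so $Y$ is a normal variety. The pairing $\tr(yy')$ is perfect, so duality for $\pi$ gives $K_Y\sim\pi^*K_W$.

Now $\psi:=\theta\circ\tr$ is a splitting of level $q$ on $Y$, and $\psi^{n+1}=\theta\circ\phi^n\circ\tr$. If $U$ is affine and $0\ne c\in\cO_Y(U)$, choose $a\in\cO_W(U)$ and $n$ with $\phi^n(c^qa)=1$. Then $\psi^{n+1}(c^qa)=1$. Finally, the formula for $\theta$ shows that $\psi$ maps $\cO_Y(\pi^*D_\phi)=\cO_W(D_\phi)\otimes\cO_Y$ into $\cO_Y$. Thus $D_\psi\ge\pi^*D_\phi$. Both divisors are linearly equivalent to $(1-q)K_Y$, so they are equal, and $\psi$ is good.
\end{proof}

\subsection{The proof of the decomposition}\label{ss:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\scshape Step 1: the product.} By Lemmas~\ref{lem:good} and~\ref{lem:etale}, Theorem~\ref{thm:homog} applies to every quasi-\'etale cover of $(X,\Delta)$. The Albanese morphism of each such cover is thus surjective, and $\wh q(X)\le\dim X$. Choose a quasi-\'etale cover $Z\to X$ with $\dim\Alb_Z=\wh q(X)$. Let $f\colon Z\to A$ and $\beta\colon B\to A$ be given by Theorem~\ref{thm:homog} for $Z$ and the pullback of $\Delta$. Define the schemes
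\[
G:=\ker\beta,\qquad V:=f^{-1}(0),\qquad Y:=B\times V.
\]
The map $(b,v)\mapsto(bv,b)$ is an isomorphism $Y\to Z\times_AB$, with inverse $(z,b)\mapsto(b,b^{-1}z)$. Hence $\rho\colon Y\to Z$, $(b,v)\mapsto bv$, is a $G$-torsor for the diagonal action $g(b,v)=(b-g,gv)$. Flat base change and $f_*\cO_Z=\cO_A$ give $H^0(Y,\cO_Y)=k$.

The action of $G$ on $B$ is free. Suppose that a subgroup scheme of $G$ acts trivially on $V$. Since $B$ is commutative and $\rho$ is faithfully flat, it acts trivially on $Z$. As $B\subseteq\Aut(Z)$, this subgroup is trivial. So $G$ acts faithfully on $V$.

{\scshape Step 2: the two covers.} A splitting of $Z$ pushes forward to a splitting of $f_*\cO_Z=\cO_A$. An $F$-split abelian variety is ordinary \cite[Lem 1.1]{MS87}, so $A$ and the isogenous variety $B$ are ordinary. The identity component $G^0$ of $G$ therefore lies in $B[p^j]^0\cong\mu_{p^j}^{\dim B}$ for some $j$ \cite[\S15]{Mum70}. By Cartier duality, $G^0\cong\prod_{i=1}^{\dim B}\mu_{p^{j_i}}$.

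Set $W:=Y/G^0=Z\times_A(B/G^0)$. It is \'etale over $Z$, and it is connected because $Y$ is. So $W\to X$ is a quasi-\'etale cover. By Lemmas~\ref{lem:etale} and~\ref{lem:torsor}, $Y$ is a normal variety and $(Y,\Delta_Y)$ has a good splitting $\psi$, say of level $q$.

{\scshape Step 3: the pair $(V,\Delta_V)$.} Since $B\times V$ is a normal variety, so is $V$. The map $\rho$ is equivariant for translations of the first factor. So $\Delta_Y$ is translation invariant, and $\Delta_Y=B\times\Delta_V$ for an effective $\mathbb Q$-divisor $\Delta_V$ on $V$. As $K_B\sim0$, restricting $(q-1)(K_Y+\Delta_Y)\sim0$ to the smooth locus of $\{0\}\times V$ gives $(q-1)(K_V+\Delta_V)\sim0$.

Let $U\subseteq V$ be open, and let $U'\subseteq B$ be a neighborhood of $0$. If $\psi'$ is a map on $U'\times U$ with $\Delta_{\psi'}\ge\Delta_Y$, then
\[
a\longmapsto\psi'(\mathrm{pr}_V^*a)|_{\{0\}\times U}
\]
is a map on $U$ of the same level $q'$. It sends $\cO_U(\lceil(q'-1)\Delta_V\rceil)$ into $\cO_U$. Taking $U=V$ and $\psi'=\psi$ shows that $(V,\Delta_V)$ is globally $F$-split. Now let $U$ and $U'$ be affine and $0\ne c\in\cO(U)$. Choose $y$ and $n$ with $\psi^n(y\cdot\mathrm{pr}_V^*c)=1$, and take $\psi'=\psi^n(y\,\cdot)$. The induced map sends $c$ to $1$, so $(V,\Delta_V)$ is strongly $F$-regular.

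{\scshape Step 4: the augmented irregularity of $V$.} Let $V'\to V$ be a quasi-\'etale cover. Pull back $B\times V'\to Y$ along the morphism $\kappa\colon W\to Y$ of Lemma~\ref{lem:torsor}, reduce, and normalize. This gives a quasi-\'etale cover $W'\to W$ with a surjection $W'\to B\times V'$. The surjection is a $k$-morphism after twisting the $k$-structure of $W'$ by an automorphism of $k$, which does not change $\dim\Alb_{W'}$. Hence
\[
\dim B=\wh q(X)\ge\dim\Alb_{W'}\ge\dim B+\dim\Alb_{V'},
\]
and so $\wh q(V)=0$.

{\scshape Step 5: perfect base fields.} For $k$ perfect, replace $k$ by the finite extension $H^0(X,\cO_X)$, so that $X$ is geometrically integral. Normality, global $F$-splitting, strong $F$-regularity and numerical triviality are preserved and reflected by the ind-\'etale extension $\ol k/k$. The same is true of the value of $\wh q$, as every quasi-\'etale cover over $\ol k$ is defined over a finite extension. Apply Steps 1--4 to $X_{\ol k}$. The resulting varieties, divisors, morphisms and actions are all defined over a finite extension $k'$ of $k$. Since $X_{k'}\to X$ is \'etale, we may include it in $W\to X$.
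\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Smooth varieties are strongly $F$-regular. A smooth projective variety with trivial canonical bundle is globally $F$-split if it is weakly ordinary \cite[Prop 9]{MR85}. So Theorem~\ref{thm:main} applies with $\Delta=0$.

By purity of the branch locus, $W\to X$ is \'etale, so $W$ is smooth and $K_W\sim0$. The variety $Y=B\times V$ is finite and flat over $W$, hence Cohen--Macaulay, and $K_Y\sim0$ by Lemma~\ref{lem:torsor}. Thus $V$ is Cohen--Macaulay with $K_V\sim0$, and so Gorenstein. Since $V$ is globally $F$-split, Frobenius acts injectively on $H^{\dim V}(V,\cO_V)$. As the base field is perfect, it acts bijectively.
\end{proof}

\begin{thebibliography}{MFK94}
\bibitem[B\u{a}d01]{Bad01} L.~B\u{a}descu, \emph{Algebraic surfaces}, Universitext, Springer, 2001.
\bibitem[BS13]{BS13} M.~Blickle and K.~Schwede, \emph{$p^{-1}$-linear maps in algebra and geometry}, in: Commutative algebra, Springer, 2013, 123--205.
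\bibitem[Bri10]{Bri10} M.~Brion, \emph{Some basic results on actions of nonaffine algebraic groups}, in: Symmetry and spaces, Progr. Math. 278, Birkh\"auser, 2010, 1--20.
\bibitem[CR22]{CR22} J.~Carvajal-Rojas, \emph{Finite torsors over strongly $F$-regular singularities}, \'Epijournal G\'eom. Alg\'ebrique 6 (2022); arXiv:1710.06887.
\bibitem[Eji19]{Eji19} S.~Ejiri, \emph{When is the Albanese morphism an algebraic fiber space in positive characteristic?}, Manuscripta Math. 160 (2019), 239--264.
\bibitem[Eji23]{Eji23} S.~Ejiri, \emph{Splitting of algebraic fiber spaces with nef relative anti-canonical divisor and decomposition of $F$-split varieties}, arXiv:2308.11145.
\bibitem[FZ26]{FZ26} J.~Fan and L.~Zhang, \emph{The structure of varieties with nef anticanonical divisor in positive characteristic}, arXiv:2611.19691.
\bibitem[FW89]{FW89} R.~Fedder and K.-i.~Watanabe, \emph{A characterization of $F$-regularity in terms of $F$-purity}, in: Commutative algebra, MSRI Publ. 15, Springer, 1989, 227--245.
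\bibitem[Hab75]{Hab75} W.~Haboush, \emph{Reductive groups are geometrically reductive}, Ann. of Math. 102 (1975), 67--83.
\bibitem[Kaw85]{Kaw85} Y.~Kawamata, \emph{Minimal models and the Kodaira dimension of algebraic fiber spaces}, J. Reine Angew. Math. 363 (1985), 1--46.
\bibitem[Kol96]{Kol96} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.
\bibitem[MR85]{MR85} V.~B.~Mehta and A.~Ramanathan, \emph{Frobenius splitting and cohomology vanishing for Schubert varieties}, Ann. of Math. 122 (1985), 27--40.
\bibitem[MS87]{MS87} V.~B.~Mehta and V.~Srinivas, \emph{Varieties in positive characteristic with trivial tangent bundle}, Compositio Math. 64 (1987), 191--212.
\bibitem[Mum70]{Mum70} D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.
\bibitem[MFK94]{MFK94} D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric invariant theory}, 3rd ed., Springer, 1994.
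\bibitem[New78]{New78} P.~E.~Newstead, \emph{Introduction to moduli problems and orbit spaces}, Tata Institute Lecture Notes 51, 1978.
\bibitem[Oor01]{Oor01} F.~Oort, \emph{A stratification of a moduli space of abelian varieties}, in: Moduli of abelian varieties, Progr. Math. 195, Birkh\"auser, 2001, 345--416.
\bibitem[PZ]{PZ} Zs.~Patakfalvi and M.~Zdanowicz, \emph{The weak Beauville--Bogomolov decomposition in characteristic $p\ge0$}, with an appendix joint with G.~Codogni, arXiv:1912.12742.
\bibitem[PST09]{PST09} C.~Petsche, L.~Szpiro and M.~Tepper, \emph{Isotriviality is equivalent to potential good reduction for endomorphisms of $\mathbb P^N$ over function fields}, J. Algebra 322 (2009), 3345--3365.
\bibitem[SS10]{SS10} K.~Schwede and K.~E.~Smith, \emph{Globally $F$-regular and log Fano varieties}, Adv. Math. 224 (2010), 863--894.
\bibitem[ST14]{ST14} K.~Schwede and K.~Tucker, \emph{On the behavior of test ideals under finite morphisms}, J. Algebraic Geom. 23 (2014), 399--443.
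\bibitem[Xu20]{Xu20} J.~Xu, \emph{Homogeneous fibrations on log Calabi--Yau varieties}, Manuscripta Math. 162 (2020); arXiv:1611.01804.
\bibitem[Zha26]{Zha26} Y.~Zhang, \emph{A criterion for associated bundles and the weak Beauville--Bogomolov decomposition}, arXiv:2608.10219.
\end{thebibliography}

\end{document}
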